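\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\flow}{flow}
\DeclareMathOperator{\web}{web}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rs}{\R_{\mathfrak s}}
\newcommand{\Rc}{\R^2_{\rm c}}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\sw}{\subseteq}
\newcommand{\up}{\uparrow}
\newcommand{\down}{\downarrow}
\newcommand{\updo}{\updownarrow}
\newcommand{\lf}{\vartriangleleft}
\newcommand{\nlf}{\ntriangleleft}
\newcommand{\rot}{\circlearrowright}
\newcommand{\Wdet}{\mathscr{W}_{\det}}
\newcommand{\preceqd}{\preceq_{\rm d}}
\newcommand{\eqd}{\stackrel{\rm d}{=}}
\newcommand{\tod}{\stackrel{\rm d}{\to}}
\newcommand{\bz}{\boldsymbol{z}}
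\newcommand{\cadlag}{c\`adl\`ag}

\title{A short proof of the structure theorem for weaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{weave} is a random compact set of non-crossing {\cadlag} paths that covers space-time. Freeman and Swart proved that every weave lies between a unique minimal weave, its \emph{web}, and a unique maximal weave, its \emph{flow}, and they identified both. We give a short proof of this theorem in full generality.

The main step is to extend a path backwards in time without creating crossings. We split the weave into a left and a right part, and show that an upper semicontinuous boundary of the former coincides with a lower semicontinuous boundary of the latter. The common boundary is the required path. The theorems of Freeman and Swart on characterization, convergence, duality and continuity of weaves follow with little extra work.
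\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article concerns \emph{weaves}, which were introduced by \cite{FS24}. Informally, a weave is a random system of {\cadlag} paths, running forwards in time, that do not cross one another and that together visit every point of space-time. The best known example is the Brownian web, which grew out of the work of \cite{Arratia} and \cite{TW}, and was realized as a random compact set of paths by \cite{FINR}. In a general weave nothing is assumed about the law of the paths. They may branch, coalesce and jump, and they may jump at the moment at which they start.

Weaves are partially ordered, roughly by how economically they cover space-time. Minimal weaves are called \emph{webs} and maximal weaves are called \emph{flows}. The central result of \cite{FS24} is a structure theorem: each weave lies above exactly one web and below exactly one flow, and both are obtained from it by explicit deterministic operations. For the Brownian web the flow is the full Brownian web of \cite{FN}.

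The original proof, which is the only one that we know of, is long. Its hardest step is to extend each path of a weave back to time $-\infty$. This is done through a bijection between bi-infinite paths and Dedekind cuts of the set of maximal paths, which requires a detailed analysis of jumps at initial times. We give a proof in which the extension takes about a page, and in which the later steps are also shorter. No result of \cite{FS24} is used. Besides textbook facts, we need only that the path space is Polish, and its Arzel\`a--Ascoli theorem.

\subsection{Outline of the proof}

The argument has four steps.
\begin{enumerate}
\item A compact non-crossing set is locally \emph{one-way}: near a given time, its paths cannot traverse a given interval in both directions. Otherwise two limiting paths would jump over each other.
\item Divide a weave into a left part and a right part. The left part has an upper semicontinuous right boundary, and the right part has a lower semicontinuous left boundary. There is no gap between them because the weave covers space-time, and no overlap because it is one-way. So the two boundaries agree and form a path. Placing a given path in \emph{both} parts extends it to a bi-infinite path.
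\item Bi-infinite paths that do not cross the weave inherit the one-way property. Hence they form a compact set, which is the flow.
\item Outside of countably many paths, each point lies on only one path of the flow. It follows that the web consists of those pieces of paths that are common to all weaves with the same flow, and its minimality is then immediate.
\end{enumerate}

Section \ref{s:results} contains the definitions, the statements and a comparison with earlier work. Step 1 is in Section \ref{s:prelim} and steps 2--4 are in Section \ref{s:det}. The proof of the structure theorem is completed in Section \ref{s:proof_structure}, after which we deduce the other main theorems of \cite{FS24}.

\section{Results}\label{s:results}

The definitions and theorems in this section are those of \cite{FS24}. Numbered references to that article follow the arXiv version of February 2023.

\subsection{The path space}

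Let $\ov\R=[-\infty,\infty]$. The \emph{split real line} $\Rs$ consists of the symbols $t-$ and $t+$ for $t\in\R$, ordered lexicographically with $t-<t+$. We call $t$ the \emph{real part} of $t\pm$, and use $\rho,\tau$ for elements of $\Rs$. In the order topology, the intervals $[t+,u-]$ with $u>t$ are a neighbourhood base at $t+$, and the intervals $[s+,t-]$ with $s<t$ are a neighbourhood base at $t-$.

A \emph{path} $f$ consists of a non-empty closed interval $I(f)\sw\ov\R$ and a continuous $\ov\R$ valued function on $\{t\pm: t\in I(f)\cap\R\}$. Thus $f$ is a {\cadlag} function that may also jump at its initial time $\sigma_f=\min I(f)$. It jumps \emph{left} at $t$ if $f(t+)<f(t-)$, and \emph{right} if $f(t+)>f(t-)$. There are at most countably many jumps. We write $\Pi$ for the set of paths, $\Pi^\up$ and $\Pi^\down$ for those with $\infty\in I(f)$ and $-\infty\in I(f)$ respectively, and $\Pi^\updo=\Pi^\up\cap\Pi^\down$ for the \emph{bi-infinite} paths. Inequalities between functions on $\Rs$ are meant pointwise.

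Space-time $\Rc$ is the compact metrisable space obtained from $\ov\R\times\ov\R$ by collapsing each of the lines $t=\pm\infty$ to a point $(*,\pm\infty)$. The \emph{interpolated graph} $H(f)\sw\Rc$ consists of the points $(x,t)$ with $t\in I(f)\cap\R$ and $x$ weakly between $f(t-)$ and $f(t+)$, along with $(*,t)$ for infinite $t\in I(f)$. We say that $f$ \emph{passes through} the points of $H(f)$. Order these points by time and, within a jump, from $f(t-)$ to $f(t+)$. The path \emph{begins} at the first point and \emph{ends} at the last. Denoting the order by $\sqsubseteq$, the set
\[
H^{(2)}(f)=\{(z,w)\in H(f)^2: z\sqsubseteq w\}
\]
is compact. The \emph{M1 topology} on $\Pi$ is generated by the Hausdorff distance between the sets $H^{(2)}(f)$. For a metric space $M$, let $\mc K(M)$ be the space of its non-empty compact subsets, with the Hausdorff metric.

\begin{prop}[\citealp{FSpath}, Theorems 1.9 and 1.12]\label{p:AA}
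The space $\Pi$ is Polish. A set $S\sw\Pi$ is relatively compact if and only if $\lim_{\delta\to0}\sup_{f\in S}w_{T,\delta}(f)=0$ for all $T<\infty$. Here $w_{T,\delta}(f)$ is the supremum of the distance in $\ov\R$ from $f(\tau_2)$ to the interval with endpoints $f(\tau_1)$ and $f(\tau_3)$, taken over $\tau_1\le\tau_2\le\tau_3$ in the domain of $f$ whose real parts lie in $[-T,T]$ and within $\delta$ of each other.
\end{prop}

This is Skorohod's M1 compactness criterion, adapted to varying domains. The cited theorems allow any closed set as a domain. Our $\Pi$ is a closed subspace of that larger space, since connectedness of $H(f)$ is preserved by Hausdorff limits.

\subsection{Crossing and ordering}

We write $f\sw g$, and say that $g$ \emph{extends} $f$, if $H^{(2)}(f)\sw H^{(2)}(g)$. Two paths \emph{do not cross} if they have bi-infinite extensions $f',g'$ with $f'\le g'$ or $g'\le f'$. A set $A$ of paths is \emph{non-crossing} if no two of its elements cross, and $f$ \emph{does not cross} $A$ if it crosses no element of $A$.

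If $f\in\Pi^\up$ passes through $z$, let $f|_z\in\Pi^\up$ be the part of $f$ that begins at $z$. For $A\sw\Pi^\up$ and $D\sw\Rc$, let $A(z)$ be the set of paths in $A$ that pass through $z$, and put
\[
A|_z=\{f|_z:f\in A(z)\},\qquad A|_D=\bigcup_{z\in D}A|_z,\qquad A_\up=\{g\in\Pi^\up: g\sw f\text{ for some }f\in A\}.
\]
We define $A_\down\sw\Pi^\down$ analogously. Note that $A_\up$ is non-crossing whenever $A$ is. For $A,B\sw\Pi^\up$ set
\[
A\preceq B\quad\Longleftrightarrow\quad A_\up\cap B\sw A\sw B_\up .
\]
For random compact sets, $\mc A\preceqd\mc B$ means that $\mc A\preceq\mc B$ almost surely under some coupling. Both relations are partial orders, the latter on laws; see Lemma \ref{l:order}.

\subsection{Weaves, webs and flows}

A set $A$ is \emph{pervasive} if $A(z)\ne\emptyset$ for every $z\in\Rc$. A \emph{deterministic weave} is a pervasive non-crossing element of $\mc K(\Pi^\up)$, and $\Wdet$ is the set of these. A \emph{weave} is a random element of $\mc K(\Pi^\up)$ that almost surely lies in $\Wdet$, or the law of one. A \emph{web} is a weave whose law is $\preceqd$-minimal among weaves, and a \emph{flow} is one whose law is maximal.

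A point $z$ is \emph{ramified} in $A\in\Wdet$ if $A(z)$ contains two paths, neither of which extends the other. If $z$ is non-ramified then $A|_z$ contains exactly one path. Define
\[
\flow(A)=\{h\in\Pi^\updo:h\text{ does not cross }A\},\qquad \web(A)=\ov{(A|_D)_\up},
\]
where $D\sw\R^2$ is a dense set of non-ramified points. We will show that such $D$ exist, that the choice of $D$ is irrelevant, and that both operations are Borel maps from $\Wdet$ to itself. The main theorem is the following (Theorem 2.4.3 of \citealp{FS24}).

\begin{theorem}\label{t:structure}
Let $\mc A$ be a weave.
\begin{enumerate}
\item $\mc A$ is a web if and only if $\mc A=\web(\mc A)$ almost surely.
\item The following are equivalent: (a) $\mc A$ is a flow; (b) $\mc A=\flow(\mc A)$ almost surely; (c) $\mc A\sw\Pi^\updo$ almost surely.
\item Almost surely $\web(\mc A)\preceq\mc A\preceq\flow(\mc A)$.
\item In law, there is exactly one web $\mc W$ with $\mc W\preceqd\mc A$ and exactly one flow $\mc F$ with $\mc A\preceqd\mc F$, namely $\web(\mc A)$ and $\flow(\mc A)$.
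\end{enumerate}
\end{theorem}

It rests on the path extension theorem (part 2 of their Theorem 4.3.9).

\begin{theorem}\label{t:extension}
Let $A\in\Wdet$. Every $f\in\Pi^\up$ that does not cross $A$ has an extension in $\flow(A)$.
\end{theorem}

The remaining results are their Theorems 2.4.4--2.4.6, 2.4.8 and 2.4.9. Write $\mc A\sim\mc B$ if $\flow(\mc A)\eqd\flow(\mc B)$. By Lemma \ref{l:det_structure}, this is the same as $\web(\mc A)\eqd\web(\mc B)$. Call a deterministic tuple $\bz=(z_1,\dots,z_m)$ \emph{non-ramified} if, almost surely, each $z_i$ is non-ramified in all of the weaves under discussion. The \emph{$m$-particle motion} $\mc A|_{\bz}$ is then the tuple of the unique paths in the sets $\mc A|_{z_i}$. For a flow, $\mc F(\bz)$ is the tuple of the unique paths in the sets $\mc F(z_i)$.

\begin{theorem}\label{t:char}
For weaves $\mc A$ and $\mc B$ the following are equivalent:
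\begin{enumerate}[label=(\alph*)]
\item $\mc A\sim\mc B$;
\item under some coupling, $\mc A\cup\mc B$ is almost surely non-crossing;
\item $\mc A|_{\bz}\eqd\mc B|_{\bz}$ for all non-ramified tuples $\bz$ in $\Rc$;
\item there is a deterministic countable dense $D\sw\R^2$, almost surely non-ramified in both weaves, such that $\mc A|_{\bz}\eqd\mc B|_{\bz}$ for all tuples $\bz$ in $D$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:conv}
Let $\mc A_n,\mc A$ be weaves, and let $\mc F_n\sim\mc A_n$ and $\mc F\sim\mc A$ be flows.
\begin{enumerate}
\item If $\mc A_n\tod\mc A$ then $\mc F_n\tod\mc F$, and $\mc A_n|_{\bz}\tod\mc A|_{\bz}$ for non-ramified $\bz$. If $\mc F_n\tod\mc F$ then $\mc F_n(\bz)\tod\mc F(\bz)$ for non-ramified $\bz$.
\item A non-crossing weak limit point $\mc B$ of $(\mc A_n)$ is a weave. If also $\mc A_n|_{\bz}\tod\mc A|_{\bz}$ for all non-ramified $\bz$ in $\R^2$, then $\mc B\sim\mc A$.
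\item Weak limit points of $(\mc F_n)$ are flows. If $(\mc F_n)$ is tight and $\mc F_n|_{\bz}\tod\mc F|_{\bz}$ for all non-ramified $\bz$ in $\R^2$, then $\mc F_n\tod\mc F$.
\item If $\mc F_n\tod\mc F$ then every weak limit point $\mc B$ of $(\mc A_n)$ is a weave, and $\mc B\sim\mc F$.
\end{enumerate}
\end{theorem}

Let $f^\rot(t\pm)=-f((-t)\mp)$ denote rotation by 180 degrees. A \emph{dual web} is the rotation of a web. If $g\in\Pi^\down$ ends at the point $(x,t)$ at which $f\in\Pi^\up$ begins, let $g_\hookrightarrow f$ be the bi-infinite path that equals $g$ up to $t-$ and equals $f$ from $t+$ onwards.

\begin{theorem}\label{t:dual}
Let $\mc A$ be a weave, $\mc W=\web(\mc A)$ and $\mc F=\flow(\mc A)$. On the same probability space there is an almost surely unique dual web $\widehat{\mc W}$ such that $\mc W\cup\widehat{\mc W}$ is non-crossing. If $D\sw\R^2$ is dense and almost surely non-ramified in $\mc A$, $\mc W$ and $\mc F$, then almost surely
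\begin{align}
\widehat{\mc W}&=\ov{\{g\in\Pi^\down: g\text{ does not cross $\mc A$ and ends in }D\}_\down},\label{eq:dual}\\
\mc F&=\ov{\{g_\hookrightarrow f: g\in\widehat{\mc W}\text{ ends and }f\in\mc W\text{ begins at the same point of }D\}}.\label{eq:glue}
\end{align}
\end{theorem}

\begin{theorem}\label{t:cts}
Call a set of paths continuous if none of its paths jumps. If $\mc A\sim\mc B$ then $\mc A$ is almost surely continuous if and only if $\mc B$ is. A web is continuous if and only if its dual is.
\end{theorem}

\subsection{Discussion}

Several of our ingredients come from \cite{FS24}. The envelopes in Section \ref{s:crossing} are the boundaries of their sets $L(f)$ and $R(f)$, and $\lf$ is their relation. The function $\lambda^*$ in Proposition \ref{p:sandwich} is essentially the path that they attach to a Dedekind cut. They repeatedly reach contradictions by producing opposite jumps, and their proof that flows are compact uses the idea behind part 2 of Lemma \ref{l:shadow}. The one-way property was later isolated, as a tightness criterion for non-crossing sets, in Section 1.4 of \cite{FStight}. Obtaining a path as the boundary between two families of paths goes back at least to the dual lines of \cite{TW}. Squeezing a continuous function between semicontinuous ones recalls the Kat\v etov--Tong insertion theorem, although we do not use that result.

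The savings have three sources. First, we compare $\lambda^*$ with its counterpart from the right, which proves continuity and non-crossing at once. This works for any division of the weave. So we need no maximal paths, no construction of intermediate paths near initial jumps, and no study of when $\lf$ survives limits of half-infinite paths (their Sections 3.3, 4.1 and 4.3). The bijection with Dedekind cuts is neither used nor reproved. Second, a countability argument controls ramification, in place of the homeomorphism between a flow and $[0,1]$ (their Section 4.2). Third, formula \eqref{eq:web} and the fact that $\flow$ has a closed graph reduce minimality and measurability to a few lines.

\section{Preliminaries}\label{s:prelim}

Reflecting space exchanges left and right. Every statement below therefore has a mirror image, which we use freely.

\subsection{On limits of paths}

Recall that $K_n\to K$ in $\mc K(M)$ if and only if each point of $K$ is a limit of points $x_n\in K_n$, and each sequence $x_j\in K_{n_j}$ with $n_j\to\infty$ has a subsequence converging to a point of $K$. Hence the relations $f\sw g$ and $z\in H(f)$ are closed, as are the sets $\Pi^\up$ and $\Pi^\updo$. A limit of pervasive compact sets is pervasive, and so is a compact set of paths that passes through a dense set of points. If $h_n\to h$ in $\Pi^\updo$ then $h_n(t\pm)\to h(t+)$ whenever $h$ does not jump at $t$. Thus the pointwise order on $\Pi^\updo$ is closed.

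Let $a<b$ be real numbers and let $J\sw\R$ be an interval. A path $f$ \emph{traverses $[a,b]$ during $J$} if $f(\rho)\le a$ and $f(\tau)\ge b$ for some $\rho,\tau$ with real parts in $J$. It does so \emph{rightwards} if $\rho<\tau$, and \emph{leftwards} if $\tau<\rho$.

\begin{lemma}\label{l:limits}
The following hold.
\begin{enumerate}
\item If $f_n\to f$, $\epsilon_n\to0$ and $f_n$ traverses $[a,b]$ rightwards during $[t-\epsilon_n,t+\epsilon_n]$, then $f(t-)\le a<b\le f(t+)$.
\item A set $S\sw\Pi$ fails to be relatively compact if and only if there are $t\in\R$ and $a<b$ such that, during each neighbourhood of $t$, some path of $S$ traverses $[a,b]$ in both directions.
\item If $f_n\to f$ in $\Pi^\up$ and $H(f_n)\ni z_n\to z$, then $f_n|_{z_n}\to f|_z$.
\item The map $A\mapsto A_\up$ is continuous from $\mc K(\Pi^\up)$ to itself. If $S\sw\Pi^\up$ satisfies $S=S_\up$, then so does its closure.
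\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Part 1.} The traversals give elements of $H^{(2)}(f_n)$. These have a limit point $((x,t),(y,t))\in H^{(2)}(f)$ with $x\le a<b\le y$.

\textbf{Part 2.} Given such $t,a,b$, shrinking the neighbourhood gives a sequence in $S$. By part 1, a limit point would jump both left and right at $t$, so there is none. Conversely, suppose that the criterion of Proposition \ref{p:AA} fails. Passing to subsequences, we find $f_n\in S$ and $\tau_1^n\le\tau_2^n\le\tau_3^n$ whose real parts tend to a common $t\in\R$, such that $f_n(\tau^n_i)\to x_i$ and $x_2$ is not weakly between $x_1$ and $x_3$. Take $[a,b]$ strictly between $x_2$ and the nearer of $x_1,x_3$.

\textbf{Part 3.} Any traversal by $f_n|_{z_n}$ gives one by $f_n$, so $(f_n|_{z_n})$ is relatively compact by part 2. A limit point $g\in\Pi^\up$ satisfies $g\sw f$, and $(z,w)\in H^{(2)}(g)$ for every $w\in H(g)$. Hence $g=f|_z$.

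\textbf{Part 4.} If $f_n\to f$, then each $z\in H(f)$ is a limit of points $z_n\in H(f_n)$, and each sequence $z_n\in H(f_n)$ has a limit point in $H(f)$. As $A_\up=\{f|_z:f\in A,\ z\in H(f)\}$, all of the claims, including compactness of $A_\up$, follow from part 3.
\end{proof}

\begin{lemma}[One-way property]\label{l:oneway}
Let $\mathscr A\sw\Wdet$ be compact, $t\in\R$ and $a<b$. There is a neighbourhood $J$ of $t$ such that no $A\in\mathscr A$ contains both a path that traverses $[a,b]$ rightwards during $J$ and a path that traverses it leftwards during $J$.
\end{lemma}

\begin{proof}
Otherwise, by compactness and part 1 of Lemma \ref{l:limits}, some $A\in\mathscr A$ contains $f,g$ with $f(t-)\le a<b\le f(t+)$ and $g(t+)\le a<b\le g(t-)$. All extensions of $f$ and $g$ satisfy the same inequalities, so $f$ and $g$ cross.
\end{proof}

\subsection{On crossing}\label{s:crossing}

To $f\in\Pi^\up$, with initial time $\sigma$, we attach two \emph{envelopes} $\ell_f\le r_f$ defined on all of $\Rs$. From $\sigma+$ onwards, both equal $f$. At $\sigma-$ we put $\ell_f=f$ if $f$ jumps left at $\sigma$, and $r_f=f$ if $f$ jumps right at $\sigma$. In all other cases $\ell_f=-\infty$ and $r_f=\infty$. In particular $\ell_h=r_h=h$ for $h\in\Pi^\updo$. We write
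\[
f\lf g\quad\Longleftrightarrow\quad \ell_f\le r_g .
\]
The envelopes have the following properties.
\begin{enumerate}[label=(E\arabic*)]
\item A path $h\in\Pi^\updo$ extends $f$ if and only if $\ell_f\le h\le r_f$.
\item If $\ell_f(\rho)>-\infty$ or $r_f(\rho)<\infty$, then that value is $f(\rho)$, and $\ell_f=r_f=f$ at all times later than $\rho$.
\item If $f$ passes through $(x,t)$ with $t\in\R$, then $r_f(t-)\wedge r_f(t+)\le x\le\ell_f(t-)\vee\ell_f(t+)$.
\item If $f$ and $g$ do not cross, then $f\lf g$ or $g\lf f$. The converse holds if $g$ is bi-infinite.
\end{enumerate}
The first three can be read off from the definition, and the first half of (E4) follows from (E1). For the second half, take any bi-infinite extension $f'$ of $f$. By (E1), if $f\lf g$ then $f'\wedge g$ extends $f$, and if $g\lf f$ then $f'\vee g$ does.

The relation $\lf$ is not transitive, but we need only the following substitute.

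\begin{lemma}\label{l:trans}
Let $\{f,g,k\}\sw\Pi^\up$ be non-crossing. If $f\nlf g$ and $f\lf k$, then $g\lf k$.
\end{lemma}

\begin{proof}
Suppose that $g\nlf k$. Then $r_g(\tau)<\ell_f(\tau)$ and $r_k(\rho)<\ell_g(\rho)$ for some $\tau$ and $\rho$. By (E4), $g\lf f$ and $k\lf g$. Using (E2) in the first two cases,
\begin{align*}
r_k(\rho)&<\ell_g(\rho)\le r_f(\rho)=\ell_f(\rho)&&\text{if }\rho>\tau,\\
r_k(\tau)&=\ell_k(\tau)\le r_g(\tau)<\ell_f(\tau)&&\text{if }\rho<\tau,\\
r_k(\tau)&<\ell_g(\tau)\le r_g(\tau)<\ell_f(\tau)&&\text{if }\rho=\tau.
\end{align*}
Each case contradicts $f\lf k$.
\end{proof}

\section{Deterministic weaves}\label{s:det}

\subsection{Extensions of paths in weaves}

The next proposition is the heart of the article. Note that $L$ and $R$ may overlap.

\begin{prop}\label{p:sandwich}
Let $A\in\Wdet$ and suppose that $A=L\cup R$, where $g\lf k$ for all $g\in L$ and $k\in R$. Then there is $h\in\Pi^\updo$ such that $\ell_g\le h\le r_k$ for all $g\in L$ and $k\in R$.
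\end{prop}

\begin{proof}
Let $\lambda=\sup_{g\in L}\ell_g$ and $\mu=\inf_{k\in R}r_k$, so that $\lambda\le\mu$. With $U$ ranging over neighbourhoods of $\tau$ in $\Rs$, set
\[
\lambda^*(\tau)=\inf_U\,\sup_{\rho\in U}\lambda(\rho),\qquad \mu_*(\tau)=\sup_U\,\inf_{\rho\in U}\mu(\rho).
\]
Then $\lambda^*\ge\lambda$ is upper semicontinuous and $\mu_*\le\mu$ is lower semicontinuous. It suffices to show that $\lambda^*=\mu_*$. This function is then continuous on $\Rs$, which is to say that it is a bi-infinite path, and it lies between $\lambda$ and $\mu$.

\textbf{No gap.} Suppose that $\lambda^*(\tau)<x<\mu_*(\tau)$. Then $\lambda<x<\mu$ on a neighbourhood of $\tau$, which contains both $s-$ and $s+$ for some $s\in\R$. By (E3), no path of $L$ or $R$ passes through $(x,s)$. This contradicts pervasiveness.

\textbf{No overlap.} We first observe:
\begin{quote}
$(*)$ If $\mu(\rho)<a<b<\lambda(\rho')$, then some path of $A$ traverses $[a,b]$ between these two times: rightwards if $\rho<\rho'$, and leftwards if $\rho'<\rho$.
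\end{quote}
Indeed, take $k\in R$ and $g\in L$ with $r_k(\rho)<a$ and $\ell_g(\rho')>b$. If $\rho<\rho'$ then (E2) gives $k(\rho)<a$ and $k(\rho')=r_k(\rho')\ge\ell_g(\rho')>b$. The other case is the mirror image.

Now suppose that $\mu_*(\tau)<a<b<\lambda^*(\tau)$, and let $t$ be the real part of $\tau$. Then $\tau$ lies in the closure of each of the disjoint sets $M=\{\mu<a\}$ and $N=\{\lambda>b\}$.

Consider first the case $\tau\notin M\cup N$. Both sets then accumulate at $\tau$, and do so from the same side, because neighbourhoods in $\Rs$ are one-sided. So every neighbourhood of $\tau$ contains a point of $M$ preceding a point of $N$, and a point of $N$ preceding a point of $M$. By $(*)$, this contradicts Lemma \ref{l:oneway} with $\mathscr A=\{A\}$.

Otherwise, by symmetry, we may assume that $\tau\in N$. Then $\ell_g(\tau)>b$ for some $g\in L$. Since $\ell_g\le\mu<a$ on $M$, the function $\ell_g$ is discontinuous at $\tau$. This can happen only if $\tau=t-$ and $g$ starts at time $t$ with a jump to the left. Choose $a'<b'$ strictly between $b\vee g(t+)$ and $g(t-)$. Then $g$ traverses $[a',b']$ leftwards at time $t$. However, there are $\rho\in M$ arbitrarily close to $t-$, and these satisfy $\rho<t-$ and $\mu(\rho)<a'<b'<\lambda(t-)$. So $(*)$ gives rightwards traversals of $[a',b']$ during every neighbourhood of $t$, which again contradicts Lemma \ref{l:oneway}.
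\end{proof}

\begin{proof}[Proof of Theorem \ref{t:extension}]
Since $A\cup\{f\}\in\Wdet$, we may assume that $f\in A$. Let
\[
R=\{k\in A:f\lf k\},\qquad L=(A\setminus R)\cup\{f\}.
\]
By Lemma \ref{l:trans}, Proposition \ref{p:sandwich} applies. The resulting path $h$ does not cross $A$, by (E4). As $f\in L\cap R$ we have $\ell_f\le h\le r_f$, so $h$ extends $f$ by (E1).
\end{proof}

\subsection{The flow map}

Say that $(x,t)\in\R^2$ is \emph{strictly right} of $h\in\Pi^\updo$ if $x>h(t-)\vee h(t+)$, and define \emph{strictly left} similarly. By (E3) and (E4),
\begin{equation}\label{eq:side}
\text{if $h\in\flow(A)$ and $g\in A$ passes through a point strictly right of $h$, then $h\lf g$.}
\end{equation}
If $h(\rho)<h'(\rho)$ then, by continuity, the points strictly between $h$ and $h'$ include an open rectangle, whose times may be taken within any given neighbourhood of $\rho$.

\begin{lemma}\label{l:shadow}
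Let $A\in\Wdet$.
\begin{enumerate}
\item The set $\flow(A)$ is totally ordered by $\le$.
\item Let $h\in\flow(A)$ and $\rho<\tau$, with $h(\rho)<a<b<h(\tau)$. If $J$ is an open interval containing the real parts of $\rho$ and $\tau$, then some path of $A$ traverses $[a,b]$ rightwards during $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, let $h,h'\in\flow(A)$ satisfy $h(\rho)<h'(\rho)$, and let $\tau>\rho$. Take $g\in A$ through a point $(x,s)$ strictly between $h$ and $h'$, with $s+<\tau$. By \eqref{eq:side} we have $h\lf g$ and $g\lf h'$, so $h(\tau)\le g(\tau)\le h'(\tau)$. Thus a strict inequality is never reversed at a later time.

For part 2, choose $s\in J$ with $s+<\tau$ and $h(s\pm)<a$, and take $g\in A$ through $(a,s)$. Then $g(s-)\wedge g(s+)\le a$, while \eqref{eq:side} gives $g(\tau)\ge h(\tau)>b$.
\end{proof}

\begin{prop}\label{p:flow}
Let $A,B\in\Wdet$.
\begin{enumerate}
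\item If $\mathscr A\sw\Wdet$ is compact then $\bigcup_{A'\in\mathscr A}\flow(A')$ is relatively compact.
\item We have $\flow(A)\in\Wdet$ and $A\sw\flow(A)_\up$.
\item The set $A\cup B$ is non-crossing if and only if $\flow(A)=\flow(B)$.
\item If $A\sw\Pi^\updo$ then $A=\flow(A)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $F=\flow(A)$.

\textbf{Part 1.} If not, take $t,a,b$ from part 2 of Lemma \ref{l:limits} and fix $a<a'<b'<b$. By Lemma \ref{l:shadow}, during each open neighbourhood of $t$, some $A'\in\mathscr A$ has traversals of $[a',b']$ in both directions. This contradicts Lemma \ref{l:oneway}.

\textbf{Part 2.} Theorem \ref{t:extension} gives $A\sw F_\up$, so $F$ is pervasive. It is non-crossing by Lemma \ref{l:shadow} and relatively compact by part 1. A limit of elements of $F$ is $\le$-comparable with every element of $F$, so it does not cross $F_\up\supseteq A$. Hence $F$ is closed.

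\textbf{Part 3.} If $A\cup B$ is non-crossing then $B\sw F_\up$ by Theorem \ref{t:extension}. As $F$ is totally ordered, $F\sw\flow(B)$, and equality follows by symmetry. Conversely, if $\flow(B)=F$ then $A\cup B\sw F_\up$, which is non-crossing.

\textbf{Part 4.} Clearly $A\sw F$. Let $h\in F$. By symmetry we may assume that $h$ is not identically $-\infty$. Then $\{g\in A:g\le h\}$ is non-empty by \eqref{eq:side}. It is compact and totally ordered by a closed order, so by the finite intersection property it has a greatest element $g$. If $g\ne h$, a path of $A$ through a point strictly between $g$ and $h$ would be a greater one. Hence $h=g\in A$.
\end{proof}

\subsection{The web map}

\begin{lemma}\label{l:null}
For $A\in\Wdet$, the set of ramified points is Lebesgue null.
\end{lemma}

\begin{proof}
For each $q\in\mathbb Q^2$ choose $h_q\in\flow(A)$ passing through $q$. Let $z\in\ov\R\times\R$ be ramified in $A$. Two elements of $\Pi^\up$ with a common extension are $\sw$-comparable, so by Theorem \ref{t:extension} there are distinct $h\le h'$ in $\flow(A)$ that pass through $z$. Take $q\in\mathbb Q^2$ strictly between them. Then $h\le h_q\le h'$, so $h_q$ also passes through $z$. Thus $z\in\bigcup_qH(h_q)$. Each $H(h_q)$ is null by Fubini's theorem, since all but countably many of its time slices are single points.
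\end{proof}

\begin{lemma}\label{l:motion}
Let $A,B\in\Wdet$ with $A\cup B$ non-crossing. If $z\in\Rc$ is non-ramified in $A$, then $A|_z\sw B|_z$.
\end{lemma}

\begin{proof}
Let $F=\flow(A)=\flow(B)$. If $w$ is non-ramified in $F$ then $F(w)$ is a single path $h$, which extends every path of $A(w)$ and $B(w)$. Hence $h|_w\in A_\up\cap B_\up$. Such $w$ are dense by Lemma \ref{l:null}, so the compact set $A_\up\cap B_\up$ is pervasive. Take $f$ in this set passing through $z$. Then $f|_z$ lies in $B|_z$, and is the only element of $A|_z$.
\end{proof}

\begin{prop}\label{p:web}
Let $A\in\Wdet$, let $D\sw\R^2$ be dense and non-ramified in $A$, and let $W=\ov{(A|_D)_\up}$. Then $W\in\Wdet$ and
\begin{equation}\label{eq:web}
W=\bigcap\big\{B_\up: B\in\Wdet,\ \flow(B)=\flow(A)\big\}.
\end{equation}
In particular, $\web(A)$ is well defined and depends on $A$ only through $\flow(A)$.
\end{prop}

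\begin{proof}
By Lemma \ref{l:limits}, $W=W_\up$ and $W$ is a closed subset of the compact set $A_\up$. It passes through every point of $D$, so it is pervasive. Hence $W\in\Wdet$ and $A\cup W$ is non-crossing. By Proposition \ref{p:flow}, $W$ is therefore one of the sets in the intersection. For each of these sets $B_\up$, Lemma \ref{l:motion} gives $(A|_D)_\up\sw B_\up$, and so $W\sw B_\up$.
\end{proof}

\begin{lemma}\label{l:det_structure}
Let $A,B\in\Wdet$. Then $\web(A)\preceq A\preceq\flow(A)$. If $A\preceq B$ then $\web(A)=\web(B)$ and $\flow(A)=\flow(B)$. In particular, $A$, $\web(A)$ and $\flow(A)$ all have the same image under $\web$, and the same image under $\flow$.
\end{lemma}

\begin{proof}
We have seen that $\web(A)=\web(A)_\up\sw A_\up$, which gives $\web(A)\preceq A$. Next, $A\sw\flow(A)_\up$, and a bi-infinite element of $A_\up$ belongs to $A$. This gives $A\preceq\flow(A)$. If $A\preceq B$ then $A\cup B\sw B_\up$ is non-crossing, so Propositions \ref{p:flow} and \ref{p:web} apply.
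\end{proof}

\section{Random weaves}

\subsection{On measurability}

We use some standard facts, for which see \cite{Kechris}. If $M$ is Polish then so is $\mc K(M)$, and the Borel $\sigma$-field of $\mc K(M)$ is generated by the sets $\{K:K\cap U=\emptyset\}$ with $U$ open. These sets form a $\pi$-system. If $M$ is compact then so is $\mc K(M)$. A Polish subspace of a Polish space is a $G_\delta$ set.

\begin{lemma}\label{l:meas}
The following hold.
\begin{enumerate}
\item The set $\Gamma=\{(A,\flow(A)):A\in\Wdet\}$ is closed in $\mc K(\Pi^\up)^2$, the map $\flow$ is continuous on $\Wdet$, and $\Wdet$ is Borel.
\item The map $\web$ is Borel.
\item The relation $\preceq$ is a Borel subset of $\mc K(\Pi^\up)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Part 1.} We claim that $(A,F)\in\Gamma$ if and only if $A$ is pervasive, $F$ is a totally ordered subset of $\Pi^\updo$, and $A\sw F_\up$. These conditions are necessary by Lemma \ref{l:shadow} and Proposition \ref{p:flow}. If they hold then $A,F\in\Wdet$ and $A\cup F$ is non-crossing, so $\flow(A)=\flow(F)=F$ by the same proposition. Each condition is closed, hence so is $\Gamma$.

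If $A_n\to A$ in $\Wdet$ then $(\flow(A_n))$ is relatively compact, by part 1 of Proposition \ref{p:flow}. As $\Gamma$ is closed, its only limit point is $\flow(A)$. So $\flow$ is continuous, and $\Wdet$ is homeomorphic to $\Gamma$. Thus $\Wdet$ is Polish, and therefore a $G_\delta$ set.

\textbf{Part 2.} For $C\sw\Pi^\up$, let $E_C$ be the set of $(A,z)\in\Wdet\times\R^2$ such that $(A|_z)_\up$ meets $C$. If $C$ is closed then $E_C$ is closed, by part 3 of Lemma \ref{l:limits}. Hence $E_U$ is Borel for open $U$. Now $\web(A)$ meets $U$ if and only if the section $\{z:(A,z)\in E_U\}$ has positive Lebesgue measure. Indeed, a section of positive measure contains a non-ramified point, which we may include in $D$, whereas if the section is null we may choose $D$ to avoid it. The measure of the section is a Borel function of $A$, by Fubini's theorem.

\textbf{Part 3.} The condition $A\sw B_\up$ is closed. The condition $A_\up\cap B\sw A$ fails if and only if, for some $n$, there is a path in $A_\up\cap B$ at distance at least $1/n$ from $A$. For each $n$ this is a closed condition.
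\end{proof}

\subsection{On partial ordering of random weaves}

\begin{lemma}\label{l:order}
The relation $\preceq$ is a partial order, and $\preceqd$ is a partial order on laws.
\end{lemma}

\begin{proof}
Both are reflexive. For $\preceq$ we argue as in \cite{FS24}. If $A\preceq B\preceq A$ then $A\sw B_\up\cap A\sw B$, and likewise $B\sw A$. If $A\preceq B\preceq C$ then $A_\up\sw B_\up\sw C_\up$, and a path in $A_\up\cap C$ lies in $B_\up\cap C\sw B$, hence in $A_\up\cap B\sw A$. Transitivity of $\preceqd$ follows by gluing couplings.

For antisymmetry of $\preceqd$ we use the standard device of a strictly monotone functional. Let $(U_i)_{i\geq1}$ be a countable base of $\Pi^\up$, and let $\Phi(K)$ be the sum of $2^{-i}$ over those $i$ for which $U_i$ meets $K$. Then $\Phi$ is bounded, Borel and strictly increasing under inclusion of compact sets. Suppose that $\mc A\preceq\mc B$ and $\mc B'\preceq\mc A'$ almost surely, where $\mc A'\eqd\mc A$ and $\mc B'\eqd\mc B$. Then $\mc A_\up\sw\mc B_\up$ and $\mc B'_\up\sw\mc A'_\up$. Comparing expectations of $\Phi$ shows that both inclusions are almost surely equalities. The definition of $\preceq$ now gives $\mc B\sw\mc A$ and $\mc A'\sw\mc B'$. A second comparison of expectations gives $\mc A=\mc B$ almost surely.
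\end{proof}

\subsection{Proof of Theorem \ref{t:structure}}\label{s:proof_structure}

By Propositions \ref{p:flow} and \ref{p:web} and Lemma \ref{l:meas}, both $\web(\mc A)$ and $\flow(\mc A)$ are weaves. We use Lemma \ref{l:det_structure} throughout; \textbf{part 3} is its first assertion.

\textbf{Part 1.} If $\mc A$ is a web, then part 3 and minimality give $\mc A\eqd\web(\mc A)$. The latter takes values in the Borel set of fixed points of $\web$, so almost surely $\mc A$ does too. Conversely, suppose that $\mc A=\web(\mc A)$ almost surely, and let $\mc B$ be a weave coupled so that $\mc B\preceq\mc A$. Then, almost surely,
\[
\mc A=\web(\mc A)=\web(\mc B)\preceq\mc B\preceq\mc A,
\]
so $\mc B=\mc A$. Hence $\mc A$ is minimal.

\textbf{Part 2.} The same argument, with $\flow$ in place of $\web$ and the order reversed, shows that (a) and (b) are equivalent. Clearly (b) implies (c), and the converse is part 4 of Proposition \ref{p:flow}.

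\textbf{Part 4.} As $\web(\mc A)$ is fixed by $\web$, it is a web, and it lies below $\mc A$. If $\mc W$ is any web coupled so that $\mc W\preceq\mc A$, then $\mc W=\web(\mc W)=\web(\mc A)$ almost surely. The argument for flows is identical. \qed

\subsection{Proof of Theorems \ref{t:char} and \ref{t:conv}}

We begin with two remarks. First, the pairs of $\sw$-incomparable paths form an open set, which is a countable union of closed sets $C_j$. For each $j$, the set of $(A,z)$ such that $A(z)^2$ meets $C_j$ is closed. So ramification is a Borel property of $(A,z)$. By Lemma \ref{l:null} and Fubini's theorem, any countable family of weaves therefore has a common deterministic countable dense set $D\sw\R^2$ that is almost surely non-ramified.

Second, $A\mapsto A|_{\bz}$ is continuous on the Borel set of $A\in\Wdet$ in which $\bz$ is non-ramified. Indeed, if $A_n\to A$ then any sequence $f_n\in A_n(z)$ is relatively compact with limit points in $A(z)$, and part 3 of Lemma \ref{l:limits} applies. The same reasoning shows that $F\mapsto F(\bz)$ is continuous on those $F\sw\Pi^\updo$ in this set.

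\begin{proof}[Proof of Theorem \ref{t:char}]
By gluing, (a) holds if and only if $\flow(\mc A)=\flow(\mc B)$ almost surely under some coupling. This is equivalent to (b), by part 3 of Proposition \ref{p:flow}. Lemma \ref{l:motion} shows that (b) implies (c), and the first remark shows that (c) implies (d). Assume (d). For open $U$, the set $\web(\mc A)$ misses $U$ if and only if $(\mc A|_z)_\up$ misses $U$ for every $z\in D$. The probability of this event is determined by the joint law of $(\mc A|_z)_{z\in D}$. Hence $\web(\mc A)\eqd\web(\mc B)$, which is (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conv}]
Note that $\mc F_n\eqd\flow(\mc A_n)$ and $\mc F\eqd\flow(\mc A)$.

\textbf{Part 1.} Weak convergence passes to any Borel subspace that carries all of the laws involved. Apply the continuous mapping theorem, using Lemma \ref{l:meas} and the second remark.

\textbf{Part 2.} Pervasiveness is a closed condition, so $\mc B$ is a weave. Choose $D$ for the family consisting of $\mc A$, $\mc B$ and the $\mc A_n$. Part 1, applied along a subsequence, gives $\mc A|_{\bz}\eqd\mc B|_{\bz}$ for tuples in $D$. Now use Theorem \ref{t:char}.

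\textbf{Part 3.} The set $\{F:(F,F)\in\Gamma\}$ is closed, so limit points are flows by Theorem \ref{t:structure}. Under the further hypotheses, part 2 shows that each limit point is equivalent to $\mc F$, and equivalent flows have the same law.

\textbf{Part 4.} Along a subsequence for which $\mc A_n\tod\mc B$, the pairs $(\mc A_n,\flow(\mc A_n))$ are tight. A limit point has marginals $\mc B$ and $\mc F$, and is concentrated on the closed set $\Gamma$.
\end{proof}

\subsection{Proof of Theorems \ref{t:dual} and \ref{t:cts}}

Rotation is a homeomorphism of $\Pi$ that preserves extension and crossing. If $A\in\Wdet$ and $F=\flow(A)$, then $F^\rot$ is a deterministic weave of bi-infinite paths, so it is its own flow.

\begin{lemma}\label{l:backwards}
A path $g\in\Pi^\down$ does not cross $A$ if and only if $g\in F_\down$.
\end{lemma}

\begin{proof}
Paths in $F_\down$ do not cross $A\sw F_\up$. For the converse, define the envelopes of $g$ by reversing time. Properties (E1)--(E4) still hold, with `earlier' in place of `later' in (E2). Suppose that $g$ does not cross $A$, but crosses some $h\in F$. By (E4), after reflecting space if necessary, there are $\rho<\tau$ with $r_g(\rho)<h(\rho)$ and $h(\tau)<\ell_g(\tau)$. By (E2), $\ell_g=r_g=g$ before $\tau$. So there is a point $(x,s)$ with $s+<\tau$ and $g(s\pm)<x<h(s\pm)$. Take $k\in A$ through it. By (E3) and (E4) we have $\ell_g\le r_k$ and $\ell_k\le h$. Thus $\ell_g(\tau)\le k(\tau)\le h(\tau)$, a contradiction.

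Hence $g$ does not cross $F$. Theorem \ref{t:extension}, applied to $g^\rot$ and $F^\rot$, gives $g\in F_\down$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dual}]
Let $\widehat{\mc W}=\web(\mc F^\rot)^\rot$. This is a dual web, and $\mc W\cup\widehat{\mc W}\sw\mc F_\up\cup\mc F_\down$ is non-crossing. Let $\mc U$ be any dual web that does not cross $\mc W$. As $\flow(\mc W)=\mc F$, Lemma \ref{l:backwards} gives $\mc U\sw\mc F_\down$. So $\mc U^\rot\cup\mc F^\rot$ is non-crossing, and $\mc U^\rot=\web(\mc U^\rot)=\web(\mc F^\rot)$ almost surely. This proves uniqueness.

For $z\in D$ let $h_z$ be the only path in $\mc F(z)$. By Lemma \ref{l:backwards}, the only path of $\Pi^\down$ that ends at $z$ and does not cross $\mc A$ is the part of $h_z$ up to $z$. So \eqref{eq:dual} is the rotated definition of $\web(\mc F^\rot)$. Similarly, $h_z|_z$ is the only path of $\mc W$ that begins at $z$. The right hand side of \eqref{eq:glue} is therefore the closure of $\{h_z:z\in D\}$. This is a compact pervasive subset of $\mc F$, so it equals $\mc F$ by parts 3 and 4 of Proposition \ref{p:flow}.
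\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cts}]
We show that $A\in\Wdet$ is continuous if and only if $F=\flow(A)$ is. If $F$ is continuous then so is $A\sw F_\up$. Suppose instead that some $h\in F$ jumps at $t$, say $h(t-)<a<b<h(t+)$. By Lemma \ref{l:shadow}, paths of $A$ traverse $[a,b]$ rightwards during arbitrarily small neighbourhoods of $t$. By compactness and part 1 of Lemma \ref{l:limits}, some path of $A$ jumps at $t$.

Both claims follow, since equivalent weaves can be coupled to have the same flow, and the flows of $\mc W$ and $\widehat{\mc W}^\rot$ are rotations of each other.
\end{proof}

\end{document}
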